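\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dlog}{d\log}
\newcommand{\cpbar}{\overline{\cc P^2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\begin{document}
\title[Stable generalized complex four-manifolds]{An elementary construction of stable generalized complex four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

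\begin{abstract}
Cavalcanti, Klaasse and Witte showed that the connected sums
$\#n(S^2\times S^2)\#\ell(S^1\times S^3)$ and
$\#n\cc P^2\#m\cpbar\#\ell(S^1\times S^3)$ carry stable generalized complex
structures when $1-b_1+b_2^+$ is even and the Euler characteristic is
non-negative. We give a short proof which uses only differential forms and
cut-off functions. It starts from the logarithmic two-form of a toric surface,
changes the sign of its real part along some rational curves, and attaches
one-handles. We also prove their smoothing theorem by writing down a deformation
supported near the crossing points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A generalized complex structure \cite{H03,Gua11} can be symplectic at some
points of a connected manifold and complex at others. The symplectic points are
those where the anticanonical section does not vanish. The structure is
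\emph{smooth stable} if this section is transverse to zero \cite{CG18,Goto15},
and \emph{stable} if its zeros are also allowed normal crossings \cite{CKW22}.

The first four-dimensional examples that are neither complex nor symplectic were
made by surgery on tori, after which the diffeomorphism type had to be
identified \cite{CG07,CG09,Tor12,TY14,GH16}. Cavalcanti, Klaasse and Witte
\cite{CKW22} found that one can take connected sums at crossing points, so that
the diffeomorphism type is known from the start. This led them to the following
result, whose proof is our main subject.

\begin{namedtheorem}[Theorem \ref{th:examples}]
Let $n,m,\ell\geq 0$ be integers and let $M$ be either
\begin{enumerate}
\item $\#n(S^2\times S^2)\#\ell(S^1\times S^3)$, or
\item $\#n\cc P^2\#m\cpbar\#\ell(S^1\times S^3)$.
\end{enumerate}
If $1-b_1+b_2^+$ is even and $\chi(M)\geq0$, then $M$ has a stable generalized
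complex structure.
\end{namedtheorem}

The proof of \cite[Theorem 7.5]{CKW22} translates the problem into the
symplectic geometry of a Lie algebroid, the elliptic tangent bundle. It needs a
comparison of elliptic and complex divisors based on Malgrange's theorem, a
cohomology computation and a Moser argument. To return to generalized complex
geometry it classifies the components of the divisor and follows a parity
invariant through every connected sum. A second proof \cite{CKW20} obtains the
symplectic form from a singular torus fibration, and relies on the same
translation and the same parity criterion.

Our proof needs none of these steps, because it keeps track of a complex
two-form and not just of its imaginary part. The form
$i\,\dlog z\wedge\dlog w$ on $\cc^2$ gives two local models: a \emph{node} at
the origin and an \emph{end} at infinity. Any end can be glued to any node,
which attaches a one-handle. Toric surfaces supply nodes. To obtain ends we
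\emph{flip} a rational curve of the divisor, that is, we change the sign of the
real part of the form near that curve. This turns its two nodes into two ends.
What remains is to count. The parity hypothesis appears because flips create
ends in pairs, and the hypothesis $\chi(M)\geq0$ says that there are at least as
many nodes as ends. All signs are fixed before any gluing takes place, so we
never need to know what the resulting divisor looks like.

The other main result of \cite{CKW22} is that crossing points can be removed in
dimension four. It is proved there by a surgery that uses Moser's method. We
obtain it from an explicit family.

\begin{namedtheorem}[Theorem \ref{th:smoothing}]
Every stable generalized complex structure on a four-manifold can be deformed
into a smooth stable one. The deformation fixes the three-form and can be
supported in any neighbourhood of the crossing points.
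\end{namedtheorem}

Several ingredients come from earlier work. Describing stable structures by
logarithmic two-forms is due to \cite{CG18,Goto15}, and cutting off the real
part of such a form at the cost of a three-form goes back to \cite{CG07}. From
\cite{CKW22} we take the idea of gluing toric pieces by an inversion (Lemma 6.4
and Section 7 there) and the local smoothing $zw=\varepsilon$ (Lemma 5.11). The
flip is the counterpart, for complex two-forms, of the change of co-orientation
in \cite[Lemma 5.10]{CKW22}. Our contribution is to realise that operation by a
formula, to organise the construction around it, and to make the smoothing
explicit. No result of \cite{CKW22} is used in the proofs. That paper also
treats elliptic symplectic forms which do not come from generalized complex
structures, and we do not consider those.

\vskip6pt
\noindent
{\bf Organisation of the paper.}
Section~\ref{sec:gcs} recalls the definitions and describes the two-forms we
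work with. Section~\ref{sec:smoothing} proves Theorem~\ref{th:smoothing} and is
not needed in later proofs. Section~\ref{sec:sums} introduces flipping and
gluing, and Section~\ref{sec:examples} applies them to prove
Theorem~\ref{th:examples}.

\section{Stable generalized complex structures}\label{sec:gcs}

In this section we fix conventions and give a sufficient condition for a
singular two-form to define a stable structure. Manifolds have dimension four.
By \emph{coordinates} $(z,w)$ we mean a smooth chart with values in $\cc^2$, and
we write $r^2=|z|^2+|w|^2$.

\subsection{Generalized complex structures}

We use the description by spinors \cite{Gua11}. Let $H$ be a closed real
three-form on $M$. A \textbf{generalized complex structure} of even type on
$(M,H)$ is a complex line bundle $K\subset\wedge^{\mathrm{ev}}T^*_\cc M$ whose
local generators $\rho=\rho_0+\rho_2+\rho_4$ satisfy:
\begin{enumerate}
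\item[(a)] at each point $\rho=e^C\wedge\Omega$, with $C$ a complex two-form and
$\Omega$ decomposable;
\item[(b)] $\rho_0\bar\rho_4-\rho_2\wedge\bar\rho_2+\bar\rho_0\rho_4$ vanishes
nowhere;
\item[(c)] $d\rho+H\wedge\rho=\iota_X\rho+\xi\wedge\rho$ for some complex vector
field $X$ and one-form $\xi$.
\end{enumerate}
Given (a) and (b), condition (c) is equivalent to the involutivity of the
annihilator of $K$, so it may be checked on a dense open set. Where
$\rho_0\neq0$ we have $\rho=\rho_0e^\sigma$ with $\sigma=\rho_2/\rho_0$. There
(b) says that $\Im\sigma$ is non-degenerate and (c) says that $d\sigma=-H$.

The map $\rho\mapsto\rho_0$ is the \textbf{anticanonical section} of $K^*$. A
zero of this section is a \textbf{crossing point} if $\rho_0=zw$ for some local
generator and some coordinates centred there. The structure is \textbf{stable}
if each zero is transverse or a crossing point, and \textbf{smooth stable} if
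each zero is transverse.

\subsection{Admissible forms}

Let $\sigma$ and $\sigma'$ be complex two-forms on the same dense open subset of
$U$. We write $\sigma\equiv\sigma'$ on $U$ if $\sigma-\sigma'$ extends to a
smooth \emph{real} form on $U$. This relation can be checked locally. Our model
is
\[
\sigma_0=i\,\dlog z\wedge\dlog w\qquad\text{on }\cc^2\setminus\{zw=0\}.
\]

\begin{definition}
A complex two-form $\sigma$, defined on the complement of a closed set
$D\subset M$, is \textbf{admissible} if $\Im\sigma$ is symplectic and $D$ is
covered by charts in which $D=\{zw=0\}$ and $\sigma\equiv\sigma_0$.
\end{definition}

These charts need not contain the origin of $\cc^2$. Note that
\begin{equation}\label{eq:conj}
-\bar\sigma_0=i\,\dlog\bar z\wedge\dlog\bar w,
\end{equation}
so passing to the coordinates $(\bar z,\bar w)$ interchanges $\sigma_0$ and
$-\bar\sigma_0$.

\begin{lemma}\label{lem:admissible}
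An admissible form $\sigma$ defines a stable generalized complex structure with
$H=-d\sigma$.
\end{lemma}
\begin{proof}
In one of the charts write $\sigma=B+\sigma_0$ with $B$ smooth and real. Then
$d\sigma=dB$, so the real form $-d\sigma$ extends to a closed form $H$ on $M$.
Moreover
\[
zw\,e^\sigma=e^B\wedge(zw+i\,dz\wedge dw)
\]
is smooth and nowhere zero, so the line spanned by $e^\sigma$ extends to a line
bundle $K$ on $M$. Conditions (a), (b) and (c) hold on the dense set
$M\setminus D$. Along $D$ the generator is $e^B\wedge i\,dz\wedge dw$, which
satisfies (a) and (b). Finally, $\rho_0=zw$.
\end{proof}

\section{Smoothing in dimension four}\label{sec:smoothing}

In this section we put a crossing point in a normal form and then deform it
away.

\subsection{Normal form}

We need one standard fact about division of smooth functions.

\begin{lemma}\label{lem:division}
If $g,h$ are smooth complex functions on a ball about $0\in\cc^2$ and $zg=wh$,
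then $g=wu$ and $h=zu$ for a smooth function $u$.
\end{lemma}
\begin{proof}
The statement holds for formal power series in $z,\bar z,w,\bar w$. By Borel's
lemma we may therefore subtract $wu_0$ from $g$ and $zu_0$ from $h$, with $u_0$
smooth, so that both become flat at $0$. Then $u=(\bar wg+\bar zh)/r^2$ is smooth
and has the required properties.
\end{proof}

In \cite[Theorem 5.3]{CKW22} the form $C$ below is shown to be real. We do not
need this, which is why Moser's method can be avoided.

\begin{proposition}\label{prop:normal}
Each crossing point of a stable structure is the centre of coordinates in which
$K$ is generated by
\[
e^C\wedge(zw+\lambda\,dz\wedge dw),
\]
where $\lambda\in\cc\setminus\{0\}$ and $C$ is a smooth complex two-form with
$dC=-H$.
\end{proposition}
\begin{proof}
Work on a ball on which $\rho_0=f:=zw$, and choose $B$ with $dB=-H$. Put
$\Omega=\rho_2-fB$. Since $\Omega/f$ is closed, $f\,d\Omega=df\wedge\Omega$. Thus
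$dz\wedge\Omega=0$ at the points of $\{z=0\}$ and $dw\wedge\Omega=0$ at those of
$\{w=0\}$. Hence $\Omega=\lambda\,dz\wedge dw+\Omega'$ with $\Omega'$ vanishing
at $0$, and $\lambda\neq0$ by (b).

The pullback of the closed form $\Omega'/f$ under the dilation $x\mapsto sx$ is
$\Omega'_{sx}/f(x)$, which tends to zero with $s$. So the homotopy formula of
the Poincar\'e lemma gives
\[
\Omega'/f=d(\gamma/f),\qquad
\gamma_x=\int_0^1\iota_x\Omega'_{sx}\,\frac{ds}{s},
\]
and $\gamma$ is smooth because $\Omega'$ vanishes at $0$. In particular
$df\wedge\gamma=f(d\gamma-\Omega')$. Write
$\gamma=\gamma_1dz+\gamma_2dw+\gamma_3d\bar z+\gamma_4d\bar w$. Comparing
coefficients, $zw$ divides $w\gamma_2-z\gamma_1$, and it divides $z\gamma_k$ and
$w\gamma_k$ for $k=3,4$. By Lemma~\ref{lem:division}, $\gamma_1=wa$ and
$\gamma_2=zb$ with $a,b$ smooth, and $zw$ divides $\gamma_3$ and $\gamma_4$.
Therefore, modulo smooth complex forms,
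\[
\rho_2/\rho_0=\lambda\,\dlog z\wedge\dlog w+da\wedge\dlog z+db\wedge\dlog w .
\]
The functions $z'=ze^{b/\lambda}$ and $w'=we^{-a/\lambda}$ are coordinates near
$0$, and the last equation reads
$\rho_2/\rho_0=\lambda\,\dlog z'\wedge\dlog w'+C$ with $C$ smooth. Then $dC=-H$,
and $z'w'e^{\rho_2/\rho_0}$ is the required generator.
\end{proof}

\subsection{Smoothing the crossing points}

\begin{theorem}\label{th:smoothing}
Let $K$ be a stable generalized complex structure on $(M^4,H)$ and let $U$ be a
neighbourhood of its crossing points. There is a smooth family $K_t$,
$t\in[0,1]$, of generalized complex structures on $(M,H)$ such that $K_0=K$,
$K_t=K$ outside $U$, and $K_t$ is smooth stable for $t>0$.
\end{theorem}
\begin{proof}
The crossing points form a closed discrete set. It is therefore enough to give a
compactly supported deformation in one chart of Proposition~\ref{prop:normal}.
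Choose a shell $N=\{r_1<r<r_2\}$, $r_1>0$, whose outer closed ball lies in the
chart and in $U$. Let $\psi$ be a real smooth function equal to $1$ near
$\{r\leq r_1\}$ and to $0$ near $\{r\geq r_2\}$. For small $\varepsilon\geq0$
put
\[
f=zw-\varepsilon\psi .
\]
If $\varepsilon>0$ is small, $f$ vanishes transversely. Indeed, on the compact
set $\overline N$ it is close to the submersion $zw$. Elsewhere $df=d(zw)$ is
surjective except at the origin, where $f=-\varepsilon$.

We construct a closed two-form $\nu$ with poles along $f=0$. On the sector
$S=N\cap\{|z|/3<|w|<3|z|\}$ the function $|zw|$ is bounded away from zero. So
for small $\varepsilon$ we have $f\neq0$ on $S$, and we may define there
\[
\mu=\log\Big(1-\frac{\varepsilon\psi}{zw}\Big)\dlog(zw)
-d\Big(\psi\,G\Big(\frac{\varepsilon}{zw}\Big)\Big),
\qquad G(x)=\sum_{k\geq1}\frac{x^k}{k^2}.
\]
As $xG'(x)=-\log(1-x)$, the form $\mu$ vanishes on open sets where $\psi=1$, and
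it clearly vanishes on open sets where $\psi=0$. Also
$d\mu=-\dlog(zw)\wedge\dlog f$. Let $\beta$ be a smooth function on
$\cc^2\setminus\{0\}$ equal to $0$ for $2|w|\leq|z|$ and to $1$ for
$2|z|\leq|w|$, and set
\[
\nu=\begin{cases}
dz\wedge dw/f&\text{outside }N,\\
\dlog z\wedge\dlog f&\text{on }N\cap\{2|w|<|z|\},\\
\dlog z\wedge\dlog f+d(\beta\mu)&\text{on }S,\\
-\dlog w\wedge\dlog f&\text{on }N\cap\{2|z|<|w|\}.
\end{cases}
\]
The last three expressions agree on overlaps by the formula for $d\mu$, and near
$\partial N$ each reduces to the first. Thus $\nu$ is well defined and closed
off $\{f=0\}$.

Consider $\rho^\varepsilon=f\,e^{C+\lambda\nu}$. On $S$ it has no poles. In the
other three regions $f\nu$ is smooth and decomposable, so that
$\rho^\varepsilon=e^C\wedge(f+\lambda f\nu)$. Hence $\rho^\varepsilon$ is smooth,
jointly in $\varepsilon$ and the point, and satisfies (a). It equals the original
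generator when $\varepsilon=0$, and also where $r\geq r_2$. By compactness it
satisfies (b) for $\varepsilon$ in some interval $[0,\varepsilon_0]$. It
satisfies (c) because $d(C+\lambda\nu)=-H$ on the dense set $\{f\neq0\}$. Its
degree-zero part is $f$, so we may take $\varepsilon=t\varepsilon_0$ with
$\varepsilon_0$ small.
\end{proof}

\begin{remark}
The dilogarithm $G$ enters as a generating function for the shear
$(z,w)\mapsto(z,w-\varepsilon/z)$, a role it also plays for cluster
transformations \cite{FG09}.
\end{remark}

\section{Connected sums}\label{sec:sums}

In this section we define nodes and ends, and the two operations on them.

\subsection{Nodes and ends}

To describe $\cc^2$ near infinity we use the diffeomorphism
\[
F\colon\cc^2\setminus\{0\}\to\cc^2\setminus\{0\},\qquad
F(z,w)=\frac{(w,\bar z)}{r^2}.
\]
It is the inversion in the unit sphere followed by an orthogonal map of
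determinant $-1$. So it preserves the orientation, and it also preserves the
union of the axes. The next lemma is the only computation needed for
Theorem~\ref{th:examples}. Its imaginary part is \cite[Lemma 6.4]{CKW22}.

\begin{lemma}\label{lem:inversion}
We have $F^*\sigma_0\equiv\sigma_0$ on $\{z\neq0\}$ and
$F^*\sigma_0\equiv-\bar\sigma_0$ on $\{w\neq0\}$.
\end{lemma}
\begin{proof}
Write $z=e^{u_1+i\theta_1}$, $w=e^{u_2+i\theta_2}$ and $t=\log r^2$. Then
$\sigma_0=B_0+i\omega_0$ and $-\bar\sigma_0=-B_0+i\omega_0$, where
\[
B_0=du_2\wedge d\theta_1-du_1\wedge d\theta_2,\qquad
\omega_0=du_1\wedge du_2-d\theta_1\wedge d\theta_2 .
\]
The map $F$ sends $(u_1,u_2,\theta_1,\theta_2)$ to
$(u_2-t,u_1-t,\theta_2,-\theta_1)$. Since $dt=a\,du_1+b\,du_2$ with $a+b=2$, we
have $d(u_2-t)\wedge d(u_1-t)=du_1\wedge du_2$, and hence
$F^*\omega_0=\omega_0$. For the real part,
\begin{align*}
F^*B_0-B_0&=d\big((2u_1-t)\,d\theta_2-t\,d\theta_1\big),\\
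F^*B_0+B_0&=d\big((2u_2-t)\,d\theta_1-t\,d\theta_2\big).
\end{align*}
On $\{z\neq0\}$ the function $2u_1-t=-\log(1+|w|^2/|z|^2)$ is a smooth multiple
of $|w|^2$, and the forms $|w|^2d\theta_2$ and $t\,d\theta_1$ are smooth. So the
first line is smooth there. By symmetry the second is smooth on $\{w\neq0\}$.
\end{proof}

\begin{definition}
A \textbf{block} is a closed oriented four-manifold $Y$, possibly disconnected,
with a finite set of points, called \textbf{ends}, and an admissible form
$\sigma$ on their complement. We require that $\Im\sigma$ induces the
orientation, and that each end is the centre of coordinates in which
$\sigma\equiv F^*\sigma_0$ on a punctured neighbourhood.

A \textbf{node} of the block is the centre of coordinates in which
$\sigma\equiv\sigma_0$. An \textbf{edge} is a compact embedded surface
$E\subset D$ which contains exactly two nodes $p,q$, is a coordinate axis near
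each of them, and for which $E\setminus\{p,q\}$ is open in $D$.
\end{definition}

By Lemma~\ref{lem:admissible}, a block without ends is a stable generalized
complex manifold, and its nodes are the crossing points.

\subsection{Flipping and gluing}

\begin{proposition}[Flipping]\label{prop:flip}
Let $E$ be an edge of a block $(Y,\sigma)$. Then $Y$ has another block structure
in which the two nodes of $E$ are ends. The old ends, the other nodes and the
edges disjoint from $E$ are unchanged.
\end{proposition}
\begin{proof}
Let $p,q$ be the nodes of $E$, and let $Y^\circ$ be the complement in $Y$ of
$p$, $q$ and the ends. The sets $E\setminus\{p,q\}$ and $D\setminus E$ are
disjoint and closed in $Y^\circ$. Choose a real smooth function $\varphi$ on
$Y^\circ$ equal to $-1$ near the first and to $1$ near the second, and put
\[
\sigma'=\varphi\Re\sigma+i\Im\sigma .
\]
Then $\sigma'\equiv\sigma$ off $E$, and $\sigma'\equiv-\bar\sigma$ off
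$D\setminus E$. By \eqref{eq:conj}, $\sigma'$ is admissible on $Y^\circ$.

Take the coordinates of the node $p$ or $q$. If $E=\{z=0\}$, then
$\sigma'\equiv\sigma_0$ on $\{z\neq0\}$ and $\sigma'\equiv-\bar\sigma_0$ on
$\{w\neq0\}$. By Lemma~\ref{lem:inversion}, $\sigma'\equiv F^*\sigma_0$ on both
sets, and hence on a punctured neighbourhood. If $E=\{w=0\}$, then $\sigma_0$
and $-\bar\sigma_0$ are interchanged, and by \eqref{eq:conj} the same argument
applies in the coordinates $(\bar z,\bar w)$.
\end{proof}

The oriented connected sum at two points $p,q\in Y$ makes sense whether or not
they lie in different components. If they lie in the same component $Z$, it
replaces $Z$ by $Z\#(S^1\times S^3)$.

\begin{proposition}[Gluing]\label{prop:glue}
Let $p$ be a node and $q$ an end of a block $Y$. The oriented connected sum at
$p$ and $q$ is a block, whose nodes and ends are the remaining ones of $Y$.
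\end{proposition}
\begin{proof}
The charts at $p$ and $q$ are oriented, because $\omega_0=F^*\omega_0$ induces
the complex orientation. Both $\sigma_0$ and $F^*\sigma_0$ are invariant under
dilations. After shrinking and rescaling, we may thus assume that the charts are
disjoint and that their images contain $\{r\leq2\}$. Write $\sigma_p,\sigma_q$
for the form in these charts.

Remove $\{r\leq\frac12\}$ from both charts, and identify each point $x$ of
$A=\{\frac12<r<2\}$ in the chart at $q$ with $F(x)$ in the chart at $p$. This is
the oriented connected sum. On $A$ we have
$\sigma_q\equiv F^*\sigma_0\equiv F^*\sigma_p$. Let $h$ be a real smooth function
of $r$ equal to $0$ near $2$ and to $1$ near $\frac12$. Then
$\sigma_q+h\,(F^*\sigma_p-\sigma_q)$ interpolates between the two sides. It
differs from $\sigma_q$ by a smooth real form, so it is admissible.
\end{proof}

\section{Examples}\label{sec:examples}

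In this section we list three blocks, all of them holomorphic, and assemble the
manifolds of Theorem~\ref{th:examples} from them.

\subsection{Toric blocks}

We use that $\sigma_0$ is unchanged by the substitution
$(z,w)\mapsto(z^aw^b,z^cw^d)$ whenever $ad-bc=1$.

\begin{example}[$\cc P^2$ and $S^2\times S^2$]\label{ex:Q}
The charts $(z,w)$, $(w/z,1/z)$, $(1/w,z/w)$ cover $\cc P^2$, and the charts
$(z,w)$, $(w,1/z)$, $(1/z,1/w)$, $(1/w,z)$ cover $\cc P^1\times\cc P^1$. So
$\sigma_0$ makes these surfaces into blocks without ends, with three and four
nodes respectively. Each rational curve in $D$ is an edge.
\end{example}

\begin{example}[$\#m\cpbar$]\label{ex:Y0}
Complete $(\cc^2,\sigma_0)$ to $S^4$ by gluing in a second copy of $\cc^2$ via
$F$. This is a block with one node, the origin, and one end, the point at
infinity. The complex blow-up of a node has charts $(z,w/z)$ and $(z/w,w)$, so it
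replaces that node by an edge with two nodes. Blowing up a node $m$ times in
succession gives a block diffeomorphic to $\#m\cpbar$, with one end, $m+1$ nodes
and a chain of $m$ edges. Taking every other one gives $\lceil m/2\rceil$
pairwise disjoint edges.
\end{example}

In all these examples
\begin{equation}\label{eq:euler}
\#\{\text{nodes}\}+\#\{\text{ends}\}=\chi .
\end{equation}
This equation persists under disjoint unions and flips. It also persists under
gluing, which lowers both sides by two.

\subsection{The two families}

\begin{theorem}\label{th:examples}
Let $n,m,\ell\geq 0$ be integers and let $M$ be either
\begin{enumerate}
\item $\#n(S^2\times S^2)\#\ell(S^1\times S^3)$, or
\item $\#n\cc P^2\#m\cpbar\#\ell(S^1\times S^3)$.
\end{enumerate}
If $1-b_1+b_2^+$ is even and $\chi(M)\geq0$, then $M$ has a stable generalized
complex structure. It can be chosen to have exactly $\chi(M)$ crossing points.
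\end{theorem}
\begin{proof}
In case (1) put $m=0$. Let $Y_0$ be the block of Example~\ref{ex:Y0}, and let
$Y_1,\dots,Y_n$ be copies of $S^2\times S^2$ in case (1) and of $\cc P^2$ in
case (2), as in Example~\ref{ex:Q}.

Since $b_1=\ell$ and $b_2^+=n$, we have $n+\ell=2j+1$ for an integer $j\geq0$.
From $0\leq\chi(M)\leq2+2n+m-2\ell$ we get $j\leq n+m/4$. So we can flip $j$
pairwise disjoint edges: one in each of $Y_1,\dots,Y_{\min(j,n)}$, and the rest
in $Y_0$. Now there are $2j+1=n+\ell$ ends in total, and each of
$Y_1,\dots,Y_n$ still has a node.

For $k=1,\dots,n$ in turn, glue an end of $Y_0\#\cdots\#Y_{k-1}$ to a node of
$Y_k$. An end is available: their number is at least
$1+2\min(k-1,j)-(k-1)$, which is positive because $2j\geq n-1\geq k-1$. We obtain
a connected block $Z=Y_0\#\cdots\#Y_n$ with $\ell$ ends. By \eqref{eq:euler} it
has $\chi(Z)-\ell=\chi(M)+\ell\geq\ell$ nodes.

Glue the $\ell$ ends to $\ell$ distinct nodes. The result is
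$Z\#\ell(S^1\times S^3)=M$, as a block with no ends and $\chi(M)$ nodes.
Lemma~\ref{lem:admissible} completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{th:smoothing} all these manifolds also have smooth stable
structures. When $\chi(M)=0$ the structure constructed above is already smooth
stable.
\end{remark}

\begin{remark}
The parity condition is necessary for the existence of an almost complex
structure inducing the given orientation \cite[Theorem 1.4.13]{GS99}. The
condition on $\chi$ cannot simply be dropped either: Cavalcanti and Wensink
\cite{CW26} show that for $k\geq2$ the almost complex manifold
$\cpbar\#(k^2+k+1)(S^1\times S^3)$ has no stable generalized complex structure.
\end{remark}

\end{document}
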